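\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal number of cavity measurements for the generation of
multi-particle Dicke states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many photon-number measurements are needed to bring $n$
qubits, resonantly coupled to one cavity mode, into the Dicke state with
$k\le n/2$ excitations. With an empty cavity, global $\pi$ pulses and
adaptive waiting times, the exact state is obtained with probability one
after $\log_2\log_2k+O(1)$ measurements on average. This is optimal up to
the additive constant, and a bounded number of injected photons per round
does not change it. Earlier feedback protocols based on collective
measurements use logarithmically many rounds. If $k=xn$ photons are injected
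at once, one measurement heralds the state with limiting probability
$2\sqrt{1-x}/(2-x)\ge2\sqrt2/3$, and no waiting time does better.
\end{abstract}

\maketitle

Quantum networks and quantum sensors need entanglement that is shared by many
particles. A standard resource is the Dicke state $\ket{D_k}$, the equal
superposition of all configurations of $n$ qubits with $k$ excitations
\cite{dicke}. The W state is the case $k=1$. The half-filled state $k=n/2$
allows Heisenberg scaling in interferometry, and it is usually the most
expensive one to prepare.

A cavity whose field is measured can create such entanglement without
addressing single qubits \cite{plenio,nakazato,duan}. Li \emph{et al.}
\cite{li} showed that finding one photon in the cavity again and again drives
the qubits toward the W state. Their success probability tends to $1/n$, the
weight of their initial state in the symmetric subspace. Feedback removes the
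need for postselection \cite{stockton}. Phase estimation projects onto a
Dicke state with $O(\log n)$ measurements \cite{wang}. The best rigorous
count that we know for a prescribed state is due to Yu \emph{et al.}
\cite{yu}. They alternate global rotations with measurements of the
excitation number, and prove that $\ket{D_{n/2}}$ is reached in $O(\log n)$
rounds on average. We borrow their idea of continuing from whichever Dicke
state was found. Constant-depth circuits are also known \cite{joshi,luo}, but
they use individually addressed gates and polynomially many ancillas.

Another route is to let the qubits absorb a $k$-quantum Fock state. Hume
\emph{et al.} \cite{hume}, following Refs.~\cite{retzker,linington}, studied
this numerically for $k\le3$. Zheng \emph{et al.} \cite{zheng} have just
realized it for $n=7$ and $k=2,3$, and explain it by treating the number of
unexcited qubits as constant. These works do not determine whether the
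transfer survives in a large system with $k$ proportional to $n$.

In this paper we keep the elementary step of Ref.~\cite{li}. A \emph{round}
consists of preparing the cavity in a Fock state with at most $M$ photons,
waiting, and counting the photons. The qubits start in their ground state.
Between rounds they may all be flipped by a $\pi$ pulse or all be reset, and
every choice may depend on earlier outcomes. Let $R_M(n,k)$ be the least
expected number of rounds needed to obtain $\ket{D_k}$ exactly, with
probability one. A flip exchanges $k$ and $n-k$, so we assume
$1\le k\le n/2$.

We prove three results. First, there is an absolute constant $k_0$ such that,
for all $k\ge k_0$ and all $n\ge2k$,
\begin{equation}
\log_2\log_2k-8\le R_0(n,k)\le\log_2\log_2k+27 .
\label{main}
\end{equation}
For $k<k_0$, which includes the W state, $R_0(n,k)$ is bounded independently
of $n$. Second, for every $M\ge0$ and $k\ge2$,
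\begin{equation}
R_M(n,k)\ge\log_2\frac{\log_2k}{18+\log_2(M+1)}-3 ,
\label{lower}
\end{equation}
however long the waiting times are. Third, a single round with $k$ injected
photons succeeds with probability
\begin{equation}
P_{n,k}=\frac{2\sqrt{1-x}}{2-x}+O\Big(\frac{\sqrt k}{n}\Big),
\qquad x=\frac kn ,
\label{fock}
\end{equation}
at an explicit waiting time, and as $n\to\infty$ no other waiting time
exceeds the leading term. Throughout, $C$ and the constants in $O(\cdot)$ are
independent of $n$ and $k$.

The qubits and the field interact through the resonant Tavis--Cummings
Hamiltonian \cite{tc}
\begin{equation}
H=\hbar\gamma\sum_{i=1}^n(a\sigma_i^++a^\dagger\sigma_i^-)=B+B^\dagger ,
\end{equation}
where $B$ is the part that absorbs a photon. We set $\hbar=\gamma=1$.
Permutation symmetry and the total number of quanta $K$ are conserved. During
a round the system therefore moves on the chain of states
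$\ket m=\ket{D_{K-m}}\ket m_c$, labeled by the eigenvalue $m$ of
$N=a^\dagger a$, with
\begin{equation}
B\ket m=b_m\ket{m-1},\quad b_m^2=m(K-m+1)(n-K+m).
\label{chain}
\end{equation}
Every count leaves the qubits in a known Dicke state.

Two qubits already show why no outcome has to be discarded. Flip both and let
them emit into the empty cavity, so that $b_1^2=2$ and $b_2^2=4$. At time
$\pi/(2\sqrt6)$ one photon is found with probability $1/3$, and it heralds a
Bell state. The other outcomes leave $\ket{11}$ or $\ket{00}$, from which the
round can be repeated. The Bell state thus takes three rounds on average. For
large $k$, plain repetition is slow. We shall instead choose each waiting
time so that a distance $d$ from the target shrinks to about $\sqrt d$.

To control the dynamics for general $n$ we use the Heisenberg equation of the
photon number. Let $K\le n$ and $w(p)=p(n+1-p)$. From Eq.~(\ref{chain}),
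$\dot N=i(B-B^\dagger)$ and
\begin{align}
\ddot N&=2[B,B^\dagger]=F(N),\nonumber\\
F(y)&=2w(K)+(8K-4n-2)y-6y^2 .
\label{newton}
\end{align}
The solution of the classical equation $\ddot\nu=F(\nu)$ that starts at rest
at $\nu=0$ obeys
\begin{equation}
\dot\nu^2=4\nu\,Q(\nu),\qquad Q(\nu)=w(K-\nu)+\nu/2 .
\label{energy}
\end{equation}
Equations of this kind and their elliptic-function solutions are well known
\cite{bonifacio,kumar}, as is the expansion around a classical orbit
\cite{hepp}. Here we need error bounds that are uniform in $n$ and $K$.

These bounds come from one inequality. If a vector function satisfies
$\|\ddot v\|\le L\|v\|+f$ on $[0,t]$, with constants $L$ and $f$, then
integrating twice and iterating gives, with $z=\sqrt L\,t$,
\begin{equation}
\|v(t)\|\le\|v(0)\|\cosh z+\|\dot v(0)\|\frac{\sinh z}{\sqrt L}
+f\,\frac{\cosh z-1}{L}.
\label{gron}
\end{equation}
On $[0,K+\frac14]$ we have $|F'|\le8n+5\le11n$. For any classical solution in
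this interval, the operator $\delta(t)=N(t)-\nu(t)$ therefore satisfies
\begin{equation}
\ddot\delta=[F'(\nu)-6\delta]\,\delta,\qquad \|F'(\nu)-6\delta\|\le11n ,
\label{delta}
\end{equation}
because the eigenvalues of the bracket are difference quotients of $F$.

We now prove the upper bound in Eq.~(\ref{main}). The protocol opens with a
\emph{seeding} round, whose purpose is to reach an excitation number $q$ of
order $k$. Reset the qubits, flip them, wait a time $\ln(k/4)/(2\sqrt n)$,
count, and flip back. The qubits are left in $\ket{D_q}$, where $q$ is the
number of photons found.

In this round $K=n$ and $|F(m)-2n|\le4nm$ for $0\le m\le n$. Put
$s=2\sqrt n\,t$. Equation~(\ref{gron}) with $v=N(t)\ket0$, $L=4n$, $f=2n$ and
$\|\dot v(0)\|=\sqrt n$ gives $\av{N^2}\le e^{2s}/4$. Since $N\le N^2$,
Eq.~(\ref{newton}) then yields
\begin{equation}
\frac{d^2\av N}{ds^2}\ge\frac12+\av N-\frac2n\av{N^2}
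\ge\frac12+\av N-\frac{e^{2s}}{2n}.
\end{equation}
Integration against the positive kernel $\sinh(s-s')$ gives
$\av N\ge(\cosh s-1)/2-e^{2s}/(6n)$. At $e^s=k/4$, and for $k\ge69$, we
obtain $\av N\ge k/20$ and $\av{N^2}\le k^2/64$. Hence
$\av{N(k-N)}\ge11k^2/320$. The function $m(k-m)$ is at most $k^2/4$
everywhere and at most $k^2/64$ outside $[k/64,k]$, so
\begin{equation}
\Pr(k/64\le q\le k)\ge3/40 .
\label{seed}
\end{equation}
We repeat the seeding round until this event occurs.

Next come the \emph{refining} rounds. Suppose that $q$ lies in the interval
$Z=[k/64,3k/2]$ and that $d=|q-k|\ge1$. If $q>k$, the qubits emit into the
empty cavity, with $K=q$. If $q<k$, we flip them before and after the round,
so that $K=n-q$. In both cases a count $m$ leaves the distance $d'=|m-d|$.
The waiting time is
\begin{equation}
\tau=\int_0^{d-1/2}\frac{d\nu}{2\sqrt{\nu\,Q(\nu)}},
\label{tau}
\end{equation}
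at which the classical photon number equals $d-\frac12$.

Let $w_0$ be the minimum of $w$ on $[K-d,K]$. It is at least $nk/4$ when
$q>k$ and at least $nk/128$ when $q<k$. Since $|w'|\le n$ on this interval,
\begin{equation}
\frac{w(K)}{w_0}\le1+\frac{128d}{k},\qquad
\tau^2\le\frac{d-\frac12}{w_0}\le\frac{128d}{nk}.
\label{taubound}
\end{equation}
Apply Eqs.~(\ref{gron}) and (\ref{delta}) to $v=\delta(t)\ket0$, for which
$v(0)=0$ and $\|\dot v(0)\|^2=w(K)$. We have $z^2=O(d/k)$ and $d\le k$, so
for all $t\le\tau$
\begin{equation}
\av{\delta(t)^2}\le w(K)\,t^2\,\frac{\sinh^2z}{z^2}
\le\Big(d-\frac12\Big)\Big(1+\frac{Cd}{k}\Big).
\end{equation}
The mean $\av\delta$ starts at zero with zero slope, and its second
derivative is at most $11n\av{\delta^2}^{1/2}$ in modulus. Thus
$|\av{\delta(\tau)}|\le Cd^{3/2}/k$. Because $N(\tau)-d=\delta(\tau)-\frac12$,
there is an absolute constant $C_0$ such that
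\begin{equation}
\mathbb E\,d'^2\le d-\frac14+\frac{C_0d^2}{k}.
\label{contract}
\end{equation}
The first term takes the square root of the distance. The second term forces
an exact hit once the distance is small.

A run of refining rounds ends when $q=k$ or when $q$ leaves $Z$. In the
latter case we seed again. Let $\ell$ be the length of the run. Let $d_r$ be
the distance after $r$ rounds if $r<\ell$, and zero otherwise, and put
$V_r=\mathbb E\,d_r^2$. Equation~(\ref{contract}) gives
\begin{equation}
V_{r+1}\le\sqrt{V_r}+C_0V_r/k,\qquad V_0\le k^2 .
\end{equation}
Hence $V_1\le(1+C_0)k$, and for large $k$ we have $V_r\le k$ for all
$r\ge2$. For these $r$ it follows that $V_{r+1}\le(1+\eta)\sqrt{V_r}$, where
$\eta=C_0/\sqrt k$. By induction $V_{r+2}\le(1+\eta)^2k^{2^{-r}}$, and so
\begin{equation}
V_{r_*}\le2(1+\eta)^2,\qquad r_*=2+\lceil\log_2\log_2k\rceil .
\end{equation}
For $k\ge20C_0$ the right side of Eq.~(\ref{contract}) is at most
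$d^2-\frac15$ for every integer $d\ge1$. Therefore
$V_{r+1}\le V_r-\frac15\Pr(\ell>r)$. Summing over $r\ge r_*$ gives
\begin{equation}
\mathbb E\,\ell\le r_*+5V_{r_*}\le\log_2\log_2k+3+10(1+\eta)^2 .
\label{run}
\end{equation}

Leaving $Z$ requires $d'>k/2$. By Markov's inequality this has probability at
most $4(1+C_0)/k$ per round, and hence $O(k^{-1}\log\log k)$ per run. With
Eqs.~(\ref{seed}) and (\ref{run}), the expected total number of rounds is at
most $\log_2\log_2k+\frac{40}{3}+13+o(1)$ as $k\to\infty$, uniformly in $n$.
This is the upper bound in Eq.~(\ref{main}).

For $k<k_0$ it is enough to repeat a single round with $K=n$ and waiting time
$\tau=\theta/\sqrt n$, where $\theta=4^{-k-2}$, until $k$ photons are found.
Here $b_m=m\sqrt{n-m+1}$. The first nonzero term in the Taylor series of
$\bra ke^{-iH\tau}\ket0$ has modulus at least $(\theta/\sqrt2)^k$. Since
$\|H^l\ket0\|\le(2\sqrt n)^l\,l!$, the remaining terms sum to at most
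$2(2\theta)^{k+1}$, which is less than a quarter of that. The success
probability is thus bounded below independently of $n$, and a final flip
gives $\ket{D_k}$.

One may ask whether long waiting times, or a few injected photons, could
refocus the photon distribution and beat the square-root law. We now show
that conservation of $\av{H^2}$ prevents this. Write $j(q)=\min(q,n-q)$, and
for this argument measure the distance by
\begin{equation}
d=\min\{|j(q)-k|,\,k\}.
\end{equation}
A flip leaves $d$ unchanged, and a reset gives it the largest value, $k$.
Suppose that a round starts from $\ket{D_q}$ with $X=d/(M+1)\ge64$. We claim
that, for every waiting time, each final excitation number $q'$ with
$|j(q')-k|\le d/4$ has probability
\begin{equation}
\Pr(q')\le80/\sqrt X .
\label{anti}
\end{equation}

To prove this, let $m\le M$ be the number of injected photons and let $\psi$
be the state just before the count. Each of $|q-q'|$, $q'$ and $n-q'$ is at
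least $3d/4>M$. The outcome is therefore impossible unless $\Delta=q-q'>0$,
and it then corresponds to the site $m'=m+\Delta$ of the chain. At all times
\begin{equation}
\|H\psi\|^2=b_m^2+b_{m+1}^2\le(2M+1)(q+1)(n-q+1),
\end{equation}
whereas $b_{m'}^2\ge\Delta(q'+1)(n-q')$. It follows that
\begin{equation}
\frac{\|H\psi\|^2}{b_{m'}^2}\le(2M+1)\Big(\frac1\Delta+\frac1{q'+1}\Big)
\le\frac6X .
\label{ratio}
\end{equation}

On the sites from $m'$ to $m'+d/4$, all three factors of $b^2$ in
Eq.~(\ref{chain}) are at least $d/2$. Two of them increase and one decreases.
Hence $\ln b$ changes by at most $2/d$ per step, and its total variation over
these sites is at most $\frac12$. For any site $p$,
\begin{equation}
|\psi_p|\le\frac{b_{p+2}}{b_{p+1}}\,|\psi_{p+2}|
+\frac{|(H\psi)_{p+1}|}{b_{p+1}} .
\end{equation}
We iterate this $l$ times from $p=m'$, with $2l\le d/4$. The Cauchy--Schwarz
inequality and Eq.~(\ref{ratio}) give
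\begin{equation}
|\psi_{m'}|\le\sqrt e\,|\psi_{m'+2l}|+e\sqrt{6l/X}.
\end{equation}
Let $I=\lfloor\sqrt X\rfloor$, so that $I\ge\frac78\sqrt X$ and $2I\le d/4$.
By normalization, some $l$ between $1$ and $I$ has $|\psi_{m'+2l}|^2\le1/I$.
Then $|\psi_{m'}|\le(\sqrt{8e/7}+e\sqrt6)X^{-1/4}$, which proves
Eq.~(\ref{anti}).

To pass from one round to a whole protocol, put $\Lambda=2^{18}(M+1)$ and
define thresholds by $h_0=1$ and $h_{l+1}=\Lambda^{l+1}h_l^2$. Explicitly,
$\log_\Lambda h_l=2^{l+1}-l-2$. If $d\ge h_{l+1}$, at most $4h_l$ values of
$q'$ lead to a distance below $h_l$, and Eq.~(\ref{anti}) applies to each of
them. Whatever the history,
\begin{equation}
\Pr(d'<h_l)\le320\,h_l\sqrt{\frac{M+1}{h_{l+1}}}\le2^{-9l}.
\end{equation}
Let $\rho$ be the largest index with $h_\rho\le k$. Then
$k<\Lambda^{2^{\rho+2}}$, so $\rho>\log_2\log_\Lambda k-2$. The protocol
starts at $d=k$. By a union bound, the probability that it has reached the
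target within $r<\rho$ rounds is at most
\begin{equation}
\sum_{l\ge\rho-r}2^{-9l}\le2^{1-9(\rho-r)}.
\label{early}
\end{equation}
Summing over $r=0,\dots,\rho-1$ shows that the expected number of rounds is
at least $\rho-1$. This proves Eq.~(\ref{lower}). The case $M=0$ gives the
lower bound in Eq.~(\ref{main}).

By Eq.~(\ref{lower}), a bounded number of rounds requires $M$ to grow as a
power of $k$. We turn to $M=k$ and derive Eq.~(\ref{fock}). Now $K=k$, and
the system has to travel from the end $\ket k$ of the chain to the end
$\ket0=\ket{D_k}\ket0_c$.

Write $Q(\nu)=(\nu_+-\nu)(\nu+\nu_-)$ with $\nu_\pm>0$. From
$Q(k)>0>Q(k+x/2)$ and $\nu_+\nu_-=w(k)$ we get
\begin{equation}
k<\nu_+<k+\frac x2,\qquad n-k<\nu_-<n-k+1 .
\end{equation}
Let $\nu(t)$ now be the classical solution that starts at rest at $\nu_+$. By
Eq.~(\ref{energy}) it comes to rest at $\nu=0$ at the time
\begin{equation}
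T=\int_0^{\nu_+}\frac{d\nu}{2\sqrt{\nu\,Q(\nu)}}\le\frac{\pi}{2\sqrt{n-k}},
\label{T}
\end{equation}
which we take as the waiting time. On $[0,T]$ the variable $z=\sqrt{11n}\,t$
is bounded by $\pi\sqrt{11/2}$. The function
$\lambda(t)=\dot\nu(t)/F(\nu_+)$ solves $\ddot\lambda=F'(\nu)\lambda$ with
$\lambda(0)=0$ and $\dot\lambda(0)=1$, so $|\lambda|\le C/\sqrt n$. At the
final time $\lambda(T)=0$ and $\dot\lambda(T)=-\sigma$, where $F=2(\nu Q)'$
gives
\begin{equation}
\sigma=-\frac{F(0)}{F(\nu_+)}=\frac{\nu_-}{\nu_++\nu_-}=1-x+O(1/n).
\end{equation}

We subtract the linear response from the exact fluctuation and define
\begin{equation}
\xi(t)=\delta(t)\ket k-i\lambda(t)H\ket k .
\end{equation}
Then $\|\xi(0)\|\le x/2$. Also $\dot\xi(0)=0$, because $B^\dagger\ket k=0$.
Equation~(\ref{delta}) and $H\ket k=\sqrt{kn}\,\ket{k-1}$ give
\begin{equation}
\ddot\xi=[F'(\nu)-6\delta]\,\xi-6i\lambda\sqrt{kn}\;\delta(t)\ket{k-1}.
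\label{xi}
\end{equation}
To bound the last term, apply Eq.~(\ref{gron}) to $v=\delta(t)\ket{k-1}$.
Here $\|v(0)\|\le\frac54$ and $\|\dot v(0)\|^2=b_{k-1}^2+b_k^2\le3kn$, so
$\|v\|\le C\sqrt k$. The last term of Eq.~(\ref{xi}) thus has norm at most
$Ck$. A second use of Eq.~(\ref{gron}) gives $\|\xi\|\le Ck/n$, and
integrating Eq.~(\ref{xi}) gives $\|\dot\xi\|\le Ck/\sqrt n$.

For the final state $\phi=e^{-iHT}\ket k$ we have $e^{-iHT}\xi(T)=N\phi$ and
$e^{-iHT}\dot\xi(T)=i(B-B^\dagger+\sigma H)\phi$. With
$\kappa=(1-\sigma)/(1+\sigma)<\frac12$, the two bounds become
\begin{equation}
\|N\phi\|\le\frac{Ck}{n},\qquad
\|(B-\kappa B^\dagger)\phi\|\le\frac{Ck}{\sqrt n}.
\label{two}
\end{equation}
Identify the sites $\ket m$ with the number states of an oscillator with
lowering operator $c$. For $1\le m\le k+1$,
\begin{equation}
\frac{b_m^2}{m\,b_1^2}=\Big(1-\frac{m-1}{k}\Big)\Big(1+\frac{m-1}{n-k+1}\Big)
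\end{equation}
lies between $1-(m-1)/k$ and $1$. Hence
$|b_m/b_1-\sqrt m|\le(m-1)\sqrt{2/k}$. Replacing $B/b_1$ by $c$, or
$B^\dagger/b_1$ by $c^\dagger$, therefore changes the action on $\phi$ by at
most $\sqrt{2/k}\,\|N\phi\|$. Since $b_1^2\ge kn/2$, Eq.~(\ref{two}) implies
\begin{equation}
\|(c-\kappa c^\dagger)\phi\|\le C\sqrt k/n .
\end{equation}

The operator $\tilde c=(c-\kappa c^\dagger)/\sqrt{1-\kappa^2}$ is the lowering
operator of a squeezed vacuum $\ket\chi$, and
$\tilde c^\dagger\tilde c\ge1-\ket\chi\bra\chi$. Up to a phase, $\phi$ thus
equals $\ket\chi$ with an error $O(\sqrt k/n)$ in norm. The vacuum
probability of $\ket\chi$ is
$\sqrt{1-\kappa^2}=2\sqrt\sigma/(1+\sigma)$, which proves Eq.~(\ref{fock}).
Its leading term decreases with $x$ and equals $2\sqrt2/3\approx0.943$ at
half filling. Resetting after each failure gives, for all $k\le n/2$,
\begin{equation}
R_k(n,k)\le\frac{3}{2\sqrt2}+O(n^{-1/2}).
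\end{equation}

In small systems a later maximum of the transfer probability can exceed the
first one \cite{hume}. This gain disappears for large $n$. Take any sequence
with $n\to\infty$ and $k/n\to x$. If $x=0$ the leading term of
Eq.~(\ref{fock}) is one and there is nothing to prove, so let $x>0$. For each
fixed $m$ we have $b_m^2/(kn)\to m(1-x)$ and $b_{k+1-m}^2/(kn)\to m$. The
moments of $H/\sqrt{kn}$ in the states $\ket0$ and $\ket k$ then converge to
those of centered Gaussian densities $g_{1-x}$ and $g_1$, with variances
$1-x$ and $1$. The two distributions therefore converge weakly as well.

Divide the real line into finitely many intervals $J$, and let $\Pi_J$ be the
corresponding spectral projectors of $H/\sqrt{kn}$. For every $t$,
\begin{equation}
|\bra0e^{-iHt}\ket k|\le\sum_J\|\Pi_J\ket0\|\,\|\Pi_J\ket k\| .
\end{equation}
Letting $n\to\infty$ and then refining the partition gives
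\begin{align}
\limsup_{n\to\infty}\,\sup_t|\bra0e^{-iHt}\ket k|^2
&\le\Big(\int\!\sqrt{g_{1-x}\,g_1}\Big)^2\nonumber\\
&=\frac{2\sqrt{1-x}}{2-x}.
\label{ceiling}
\end{align}
The waiting time (\ref{T}) is therefore asymptotically optimal.

Three remarks clarify the scope of these results. First, $K$ is known in every
round, so counting the photons is equivalent to measuring the excitation
number of the qubits. The protocol of Eq.~(\ref{main}) can thus be run with
the measurement of Ref.~\cite{yu}, provided the cavity is emptied between
rounds. The improvement from $\log n$ to $\log\log n$ comes from replacing
rotations by emission into the vacuum. It does not rely on long waits. The
seeding time and Eq.~(\ref{taubound}) give an expected total interaction time
$O(\ln(2k)/(\gamma\sqrt n))$.

Second, the lower bound also covers approximate preparation. The conditional
state is always a Dicke state, so the average fidelity with $\ket{D_k}$ is the
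probability of being at the target, which Eq.~(\ref{early}) bounds. For the
same reason, Eqs.~(\ref{fock}) and (\ref{ceiling}) give the large-$n$ fidelity
of the unheralded scheme of Refs.~\cite{hume,zheng} with equal couplings. At
half filling its best value tends to $2\sqrt2/3$.

Finally, as in Ref.~\cite{li}, we have assumed equal couplings, no loss, and
ideal number-resolving detection. Pulses and measurements must be fast, or be
made with the coupling switched off. The lower bound concerns the rounds
defined above and does not cover additional drives or addressed gates. The
constants in Eq.~(\ref{main}) are not optimized, and we do not know whether
Eq.~(\ref{lower}) is attained for values of $M$ between $O(1)$ and $k$.

In summary, photon counting in a resonant cavity produces every Dicke state
exactly and with probability one. With no injected photons, or boundedly many
per round, the optimal number of measurements is $\log_2\log_2k+O(1)$ for any
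number of qubits. A bounded number of measurements requires Fock states whose
size is a power of $k$, and $k$-photon states bring the average below $1.07$
for large $n$.

\end{document}
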